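# Counting and Selecting Characteristic Substrings of a Dynamic Compressed String

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximal repeats, minimal unique substrings, and minimal absent words are basic tools in sequence analysis and data compression. Existing compressed-space algorithms list them one by one for a fixed string. However, their number can be exponential in the compressed size, and one edit to a string of length $n$ can change $\Theta(n)$ of them. We present a deterministic data structure that maintains all three sets implicitly. It is built from an LZ77 parsing in time near-linear in the number of phrases and works in compressed space. It supports insertions, deletions, and moves of fragments in amortized polylogarithmic time. At any moment it returns the size of each set, or its $i$-th element, in polylogarithmic time. For maximal repeats and minimal absent words, it also supports copying a fragment. For minimal unique substrings, we show that allowing copies forces polynomial time per operation unless the OMv conjecture fails.

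## 1 Introduction

Three families of words describe where a string $T$ stops repeating itself: its maximal repeats, its minimal unique substrings (MUSs), and its minimal absent words (MAWs). Following Nishimoto and Tabei [18], we call them *characteristic substrings*. They serve as features in sequence comparison and as dictionaries in compression. The inputs of interest, such as genome collections and versioned documents, are long, repetitive, and frequently revised.

Beller et al. [2] and Belazzougui and Cunial [1] enumerate characteristic substrings from the Burrows–Wheeler transform (BWT) in space proportional to the length $n$ of $T$. The r-enum algorithm [18] needs only $O(r)$ words, where $r$ is the number of BWT runs, and Kimura and I [15] reduced its traversal time to $O(n)$. I and Köppl [11] list the MUSs, of which there are only $O(r)$, in $O(r\log^4 n)$ time. Tsuruzono et al. [21] build the compact directed acyclic word graph (CDAWG), whose nodes are essentially the maximal repeats, in output-sensitive time from a compressed index.

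Two obstacles remain. The first is the output size. The string $\mathtt{b}\mathtt{a}^m\mathtt{d}\mathtt{a}^m\mathtt{c}$ has $O(1)$ LZ77 phrases, yet for all $i\le m$, $\mathtt a^i$ is a maximal repeat and $\mathtt{ba}^i\mathtt c$ is a MAW. Counting or sampling by enumeration can therefore take time exponential in the compressed size. The second obstacle is change: deleting the last letter of this string destroys all those MAWs, so no explicit list can be updated quickly. Algorithms are known for a sliding window [6, 17]. Under general edits, one can maintain a longest common substring [4] or a suffix array [13]. A suffix array can drive an enumeration after each edit, but the cost is again at least the number of words listed.

*Contribution.* We remove both obstacles. Let $N$ bound the length of the string and the alphabet size, let $z$ be the number of LZ77 phrases, and let $\tilde O$ hide factors polylogarithmic in $N$. Our data structure is built in $\tilde O(z)$ time and updated in $\tilde O(1)$ amortized time. It counts the characteristic substrings of each kind and selects the $i$-th one in $\tilde O(1)$ time (Theorem 5). Selection gives uniform sampling and enumeration with polylogarithmic delay. The structure also maintains a shortest unique substring. Since $z=O(r\log n)$ [8], its space is bounded by the number of BWT runs up to polylogarithmic factors.

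To our knowledge, no sublinear update time was known for any of the three counts under general edits. Counting maximal repeats or MAWs in $\tilde O(z)$ time appears to be new even for a fixed string. Our bounds for MUSs exclude copy operations, and Theorem 6 shows that this restriction is necessary under the OMv conjecture. Table 1 compares the results. We have not optimized the polylogarithmic factors, which are large.

**Table 1.** Cost of counting characteristic substrings. Here $occ$ is their number, $e_L$ is the number of CDAWG edges, and $z^*$ is the largest value of $z$ so far.

| Method | Words counted | Time for a fixed string | Time per update | Space (words) |
|---|---|---|---|---|
| [18, 15] | all three kinds | $O(n+occ)$ | recompute | $O(r)$ |
| [11] | MUSs | $O(r\log^4 n)$ | recompute | $O(r)$ |
| [21] | maximal repeats | $\tilde O(e_L)$, given an index | recompute | $\tilde O(r+e_L)$ |
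| Theorem 5 | all three kinds | $\tilde O(z)$ | $\tilde O(1)$ amortized | $\tilde O(z^*)$ |

The closest technique is that of Charalampopoulos, Gawrychowski, and Pokorski [4], who pair the left and right contexts of locally consistent anchors in order to maintain one optimal substring. We borrow this idea. Counting needs more: each word must be represented exactly once, and absent extensions must be tracked. We distribute all substrings, periodic or not, among *reference words*. Along one reference, every characteristic substring is stored explicitly, or is a crossing of two segments, or is determined by a step of a staircase. We maintain the staircases in the manner of Overmars and van Leeuwen [19].

Section 2 gives definitions and tools. Section 3 solves the problem along one reference, and Section 4 extends the solution to the whole string. Section 5 proves the lower bound.

## 2 Preliminaries

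Let $T$ be a nonempty string of length $n\le N$ over $\Sigma=\{1,\dots,N\}$, and let $\#=0$ be an extra letter. We use a word RAM with words of $\Theta(\log N)$ bits. Positions lie between letters, and $S[i..j)$ is the fragment of $S$ between positions $i$ and $j$. An *update* inserts a letter, deletes a fragment, moves a fragment, or inserts a copy of a fragment.

A word is *$\tau$-periodic* if it has a period of at most $\tau$. We use the following consequence of the Fine–Wilf theorem [7], which we call the *overlap rule*: if two $\tau$-periodic fragments share at least $2\tau$ letters, then their union is $\tau$-periodic.

A dynamic set is *selectable* if its size and its $i$-th element can be returned in $\tilde O(1)$ time. The order of the elements is arbitrary but fixed between updates. A disjoint union of selectable sets is selectable, using a balanced tree over their sizes.

### 2.1 Characteristic substrings

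Let $\mathrm{occ}(P)$ be the number of occurrences of $P$ in $T$. A word $W$ is a *maximal repeat* if its occurrences in $\#T\#$ are preceded by at least two different letters and followed by at least two different letters. We count the empty word as a maximal repeat. For $a,b\in\Sigma$ and $c\in\{1,2\}$, consider the condition

$$\mathrm{occ}(aWb)=c-1,\qquad \mathrm{occ}(aW)\ge c,\qquad \mathrm{occ}(Wb)\ge c. \tag{1}$$

The word $aWb$ is a MAW if (1) holds with $c=1$, and a MUS if it holds with $c=2$. A letter that occurs once is also a MUS. We call $W$ the *core* of the maximal repeat $W$, and of the MAW or MUS $aWb$. A characteristic substring is reported by a position of its core in $T$, the length of the core, and the letters $a,b$ where applicable.

### 2.2 Grammars

Let $\hat T$ be $T$ padded on both sides with $\Theta(N)$ copies of $\#$, enough for all contexts used below. We store $\hat T$ as an *AVL grammar* [20]. Its rules have the form $A\to a$ or $A\to BC$, and its derivation tree is height-balanced. The *split* of $A\to BC$ is the position between the expansions of $B$ and $C$.

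Splitting or concatenating AVL grammars creates $O(\log N)$ rules and alters no existing rule. Thus an update creates $O(\log N)$ rules, and an LZ77 parsing gives a grammar in $\tilde O(z)$ time. Unused rules are kept.

We also insert the expansion of each rule into the deterministic structure of Mehlhorn, Sundar, and Uhrig [16], which supports nondestructive concatenation, splitting, and equality tests in polylogarithmic time. By binary search, we obtain the longest common prefix or suffix of any two fragments of expansions in $\tilde O(1)$ time. We call this an *LCE query*. Each rule also records whether it contains $\#$, so we can find the nearest $\#$ to a position.

Let $m_c(A)$ be the number of nodes labeled $A$ in the derivation tree, capped at $c$. An unused rule never becomes used again, so $m_1(A)$ never increases after the update that creates $A$. The same holds for $m_2(A)$ if there are no copy operations, since splits and concatenations do not duplicate subtrees. Except at the root, $m_c(A)$ is the capped sum of $m_c$ over the occurrences of $A$ on right-hand sides. We keep these sums and propagate changes in order of decreasing height. Each value changes at most $c$ times, so this costs $\tilde O(1)$ amortized time per rule.

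### 2.3 Anchors

The next lemma is a variant of synchronizing and partitioning sets [12, 3]; a dynamic construction of a similar kind appears in [13]. Appendix A gives a direct proof.

**Lemma 1.** There is an integer $K=O(\log N)$ with the following property. Let $\tau=2^h\le N$ and $R=K\tau$. There is a set of words of length $4R+1$, called *anchors*, that does not depend on $T$ and satisfies the following after $\tilde O(1)$ preprocessing time per rule.

1. A word of length at least $10R$ contains an anchor if and only if it is not $\tau$-periodic.
2. A fragment of length $O(R)$ of an expansion contains $O(K)$ anchor occurrences, and they can be listed in $\tilde O(1)$ time.
3. For a fragment of length at least $2R$, we can test $\tau$-periodicity in $\tilde O(1)$ time. If the test succeeds, we also obtain the shortest period $p$ and an occurrence of a word of length $p$, called the *root*. All such fragments of the same two-way infinite periodic word have the same root.

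## 3 Characteristic substrings along one reference

This section solves a problem on intervals. Informally, a cell is a substring of a reference word, and an extent is a maximal match between the text and the reference.

A *cell* is a pair of integers $(s,e)$ with $s\le e$. We always write $d=e-s$ for its length. An *instance* has a fixed modulus $p$ and a fixed *region*

$$G=\{(s,e): s_{\min}\le s\le s_{\max},\ e\ge e_{\min},\ \ell\le d<\ell'\},\qquad 0\le s_{\min},\quad s_{\max}<p.$$

It also has a dynamic multiset of *generators* $(s,e,a,b)$, where $0\le s<p$, $s\le e$, and $a,b\in\Sigma\cup\{\#\}$ are *labels*. A generator stands for the *extents* $(s+ip,e+ip,a,b)$ for all $i\in\mathbb Z$. All coordinates of generators and of the region are $O(N)$.

An extent $(s',e',a,b)$ *covers* the cell $(s,e)$ if $s'\le s$ and $e\le e'$. In that case it *reads* a symbol on each side. On the left it reads $a$ if $s'=s$, and a special symbol $*$ otherwise. On the right it reads $b$ if $e'=e$, and $*$ otherwise. The symbol $*$ stands for the adjacent letter of the reference.

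For a given cell, let $f(a,b)$ count the covering extents that read $a$ and $b$. Let $f(a,\cdot)$ and $f(\cdot,b)$ be the marginal sums. We maintain the following sets.

- A cell of $G$ is *branching* if at least two different symbols are read on its left and at least two on its right.
- For $c\in\{1,2\}$, a *$c$-minimal triple* consists of a cell of $G$ and symbols $a,b\in\Sigma\cup\{*\}$ with $f(a,b)=c-1$, $f(a,\cdot)\ge c$, and $f(\cdot,b)\ge c$.

### 3.1 Data structures

The *column* $(s,a)$ consists of the generators with start $s$ and left label $a$. The *row* $(e,b)$ consists of the generators with right label $b$ and end congruent to $e$ modulo $p$. Let $\mu_c(s,a)$ and $\lambda_c(e,b)$ be the $c$-th largest lengths in this column and row.

An extent is *near* if its shift $i$ is $0$, $-1$, or $-2$. The *staircase* $H_c(s)$ is the $c$-th largest end among the near extents with start at most $s$. Missing values are $-\infty$, and $\mu_0=\lambda_0=H_0=\infty$.

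For $-1\le s<p$ and $c\le2$, the other extents would not change $H_c(s)$. Indeed, positive shifts start after $s$, and every shift below $-2$ ends before the shifts $-1$ and $-2$ of the same generator. Hence the following equivalences hold for a cell of $G$, labels $a,b$, and $c\le 2$:

$$
\begin{aligned}
f(a,\cdot)\ge c&\iff d\le\mu_c(s,a), & f(a,*)\ge c&\iff d<\mu_c(s,a),\\
f(\cdot,b)\ge c&\iff d\le\lambda_c(e,b), & f(*,b)\ge c&\iff d<\lambda_c(e,b),\\
f(*,\cdot)\ge c&\iff e\le H_c(s-1), & f(\cdot,*)\ge c&\iff e<H_c(s),\\
f(*,*)\ge c&\iff e<H_c(s-1).
\end{aligned}\tag{2}
$$

We use balanced trees, dynamic orthogonal range counting and range minimum structures [22], and two further structures. The first handles crossings of segments, possibly wound around a cylinder.

**Lemma 2.** Fix a modulus $P$. Consider a dynamic set of *pieces* $(\alpha,E_1,E_2)$ with $E_1\le E_2$ and a dynamic set of *lines* $(\beta,\gamma)$, where all numbers have $O(\log N)$ bits. The set of triples (piece, line, $E$) satisfying

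$$E_1\le E\le \min(E_2,\alpha+\gamma),\qquad E\equiv\beta \pmod P$$

is selectable, with $\tilde O(1)$ time per insertion or deletion of a piece or line.

*Proof.* A piece and a line contribute no triple if $\gamma<E_1-\alpha$. Otherwise they contribute

$$\left\lfloor\frac{\min(E_2,\alpha+\gamma)-\beta}{P}\right\rfloor-\left\lfloor\frac{E_1-1-\beta}{P}\right\rfloor$$

triples. The minimum is decided by comparing $\gamma$ with $E_2-\alpha$. Each floor then has the form $\lfloor(u+v)/P\rfloor$, where $u$ depends only on the piece and $v$ only on the line. It equals $\lfloor u/P\rfloor+\lfloor v/P\rfloor$, plus one if $u\bmod P\ge P-(v\bmod P)$. So there are $O(1)$ comparisons, each between a number computed from the piece and a number computed from the line. Once their outcomes are fixed, the contribution has the form $F(\text{piece})+F'(\text{line})$.

By adding a constant and appending a tie-breaking bit, we make the two numbers in each comparison nonnegative, distinct, and of equal bit length. The *type* of a comparison consists of its outcome and the longest common binary prefix of its two numbers. Form one group for each tuple of types, containing the pieces and lines compatible with that tuple. Each piece or line lies in $\tilde O(1)$ groups, and each piece–line pair lies in exactly one.

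Each nonempty group stores its pieces and lines in balanced trees with sums of $F$ and $F'$. These give the contribution of the group, of any prefix of its pieces, and of one piece with any prefix of the lines. All contributions are nonnegative, so binary searches select a group, a piece, a line, and finally $E$. ∎

The second structure handles staircases. A *step* of $H_c$ is a tuple $\sigma=(s_1,s_2,h,\varphi)$. Here $[s_1,s_2)$ is a maximal subinterval of $[-2p-1,p)$ on which $H_c$ is constant, $h$ is that constant, and the flag $\varphi$ tells whether $H_{c-1}(s_2-1)>h$. One generator can hide or expose many steps.

**Lemma 3.** Suppose that the near extents and some further items are stored at their start positions. Let $D$ assign a set to every tuple $\sigma$, such that $D(\sigma)$ depends only on $\sigma$ and on what is stored at positions in $[s_1,s_2]$. Suppose that its size and its $i$-th element can be computed in $\tilde O(1)$ time. Then for $c\in\{1,2\}$, the disjoint union of $D(\sigma)$ over the steps of $H_c$ is selectable, with $\tilde O(1)$ time per change of an extent or item.

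*Proof.* Take a complete binary tree over the start positions, storing only its nonempty nodes. A node $v$ keeps the steps of the staircases $H^v_1,H^v_2$ formed by the extents in its range. The steps are stored in persistent balanced trees. Each step other than the first and last is annotated with $|D(\sigma)|$, and the trees store subtree sums.

On the left half of its range, $v$ has the staircases of its left child. Let $g_1\ge g_2$ be the two largest ends in the left child, and let $H'_1,H'_2$ be the staircases of the right child. On the right half,

$$H^v_1=\max(g_1,H'_1),\qquad H^v_2=\max\bigl(g_2,\min(g_1,H'_1),H'_2\bigr).$$

Apart from $O(1)$ exceptional steps, the steps of $H^v_1$ on this half are the steps of $H'_1$ with $h>g_1$. Likewise, those of $H^v_2$ are the steps of $H'_1$ with $g_2<h<g_1$, followed by the steps of $H'_2$ with $h>g_1$.

These inherited steps keep their flags. A step of $H'_1$ has a true flag, and if $h<g_1$ then its flag as a step of $H^v_2$ is also true. Where $H'_2>g_1$, we have $H^v_1=H'_1$. So the lists of $v$ are obtained from those of its children by $O(1)$ splits, concatenations, and evaluations of $|D(\sigma)|$.

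A change at position $s$ affects an annotated step only if $s\in[s_1,s_2]$, and then the node storing that step is an ancestor of $s$. We recompute these $O(\log N)$ nodes from the bottom up. At the root we also evaluate the first and last steps. Selection descends the root's list and then selects within one $D(\sigma)$. ∎

### 3.2 Algorithm

*Minimal triples.* We divide the $c$-minimal triples into four classes and apply (2). Throughout, we discard cells outside $G$ and triples with $a=\#$ or $b=\#$.

**(i) Both $a$ and $b$ are labels.** Here $f(a,b)$ is the multiplicity of the generator $(s,e,a,b)$.

For $c=1$, we need $d\le\mu_1(s,a)$, $d\le\lambda_1(e,b)$, and the absence of that generator. Put $Z=N+1$ and encode $(e,b)$ as $E=eZ+b$. For a column $(s,a)$, the codes with $(s,e)\in G$ and $e\le s+\mu_1(s,a)$ form an interval. Remove from it the codes of the column's own generators. Each remaining subinterval becomes a piece with $\alpha=sZ$. Each row $(e,b)$ becomes a line with

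$$\beta=(e\bmod p)Z+b,\qquad \gamma=(\lambda_1(e,b)+1)Z-1.$$

With $P=pZ$, the triples of Lemma 2 are exactly this class. Inserting or deleting a generator changes $O(1)$ pieces and lines.

For $c=2$, the class consists of the generators of multiplicity one with $d\le\mu_2(s,a)$ and $d\le\lambda_2(e,b)$. These inequalities fail only for a generator that is the sole longest one in its column or row. An update therefore changes $O(1)$ members, and we store the class explicitly.

**(ii) $a$ is a label and $b=*$.** The conditions on $f(a,*)$ and $f(a,\cdot)$ say that $d=\mu_c(s,a)<\mu_{c-1}(s,a)$. Each column thus has at most one *candidate*, which we store as an item at $s$. The candidate belongs to the class exactly when $e<H_c(s)$. We apply Lemma 3, letting $D(\sigma)$ consist of the candidates with $s\in[s_1,s_2)$ and $e<h$.

**(iii) $a=*$ and $b$ is a label.** Similarly, $d=\lambda_c(e,b)<\lambda_{c-1}(e,b)$. A row determines $d$ and $e\bmod p$, so it has at most one candidate with $0\le s<p$. The remaining condition is $e\le H_c(s-1)$. We let $D(\sigma)$ consist of the candidates with $s\in(s_1,s_2]$ and $e\le h$.

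**(iv) $a=b=*$.** The conditions become

$$e=H_c(s-1)<H_c(s),\qquad e<H_{c-1}(s-1).$$

We let $D(\sigma)$ contain the cell $(s_2,h)$ if $\varphi$ is true and this cell lies in $G$. Otherwise $D(\sigma)$ is empty.

*Branching cells.* Call a cell *exact* if some generator has the same start and end. We use two classes.

**(v) Cells that are not exact.** A branching cell is covered by an extent starting at $s$ and by an extent ending at $e$. Conversely, suppose that a cell that is not exact is covered by two such extents. The first reads a label on the left and $*$ on the right, and the second does the opposite. Hence the cell is branching. This class is therefore obtained by the construction for $c=1$ in (i), with $Z=1$ and all labels ignored, including $\#$.

**(vi) Exact cells.** An exact cell fails to be branching precisely when all its covering extents start at $s$ with one left label, or all end at $e$ with one right label. Let $\sigma$ be the step of $H_1$ with $s\in(s_1,s_2]$. We determine the failing cells.

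Suppose first that $s<s_2$. Then $e\le H_1(s)=H_1(s-1)=h$, so some covering extent starts before $s$, and the cell can fail only on the right. It does so exactly when $e=h$ and all extents with end $h$ and start in $[s_1,s]$ have the same right label. All extents with end $h$ and start at most $s$ are near, since otherwise the next shift would give $H_1(s)>h$. In particular, none starts before $s_1$. These failing cells are the exact cells $(s,h)$ with $s$ in an initial part of $(s_1,s_2)$.

Suppose now that $s=s_2$. If $e\le h$, one covering extent starts before $s$ and another ends after $e$, so the cell is branching. If $e>h$, all covering extents start at $s_2$. The cell then fails exactly in two cases:

- the generators with start $s_2$ and end at least $e$ have one left label; or
- $e$ is the largest end of a generator with start $s_2$, and those with this end have one right label.

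These failing cells are the exact cells $(s_2,e)$ with $e$ above a threshold.

Let $D(\sigma)$ consist of the exact cells of $G$ with $s\in(s_1,s_2]$, minus these two ranges. It depends only on $\sigma$ and on extents starting in $[s_1,s_2]$. To find the two thresholds, keep the near extents sorted by (start, end) and by (end, start), with minimum and maximum labels in subtrees. Keep the exact cells of $G$ in both orders as well. Rank queries then count the members of $D(\sigma)$ below any given cell in lexicographic order, and binary search selects one. So Lemma 3 applies.

### 3.3 Analysis

The classes above partition the required sets. Inserting or deleting a generator changes $O(1)$ near extents, pieces, lines, candidates, and explicit members. In (ii) and (iii), range counting gives the size of $D(\sigma)$, and binary search gives selection.

For $c=2$, Lemma 2 is not used. We can therefore also maintain a 2-minimal triple of minimum length, by storing minimum lengths alongside the sums in Lemma 3 and using range minimum queries in (ii) and (iii). Finally, if a cell is covered at all, it is covered by the extent attaining $H_1(s)$. We obtain the following theorem.

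**Theorem 4.** The branching cells, the 1-minimal triples, and the 2-minimal triples of an instance are selectable, with $\tilde O(1)$ amortized time per insertion or deletion of a generator. A shortest 2-minimal triple, and an extent covering a given covered cell, can be returned in $\tilde O(1)$ time.

## 4 Counting and selecting characteristic substrings in compressed space

**Theorem 5.** Given the LZ77 parsing of $T$ with $z$ phrases, we can deterministically build a data structure in $\tilde O(z)$ time that processes any $k$ updates in $\tilde O(z+k)$ total time. It uses $\tilde O(z^*)$ words, where $z^*$ is the largest LZ77 size that $T$ has had. Between updates, it returns each of the following in $\tilde O(1)$ worst-case time:

1. the number of maximal repeats, and the $i$-th maximal repeat;
2. the number of MAWs, and the $i$-th MAW;
3. provided that no update is a copy, the number of MUSs, the $i$-th MUS, and a shortest unique substring.

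The order of each set is determined by the data structure and may change with an update.

We prove the theorem by assigning every substring of $T$ to exactly one cell of one instance. We use $c=1$ for parts 1 and 2, and a separate structure with $c=2$ for part 3. MUSs of length one are kept in a dictionary that sums $m_2$ over the terminal rules of each letter.

Divide the core lengths into $O(\log N)$ ranges $[\ell,\ell')$, namely $[0,10K)$ and $[10R,20R)$ for $R=K\tau$ and $\tau=1,2,4,\dots$. We treat the ranges separately. In the range $[10R,20R)$, "periodic" means $\tau$-periodic, and anchors are those of Lemma 1. In the first range, no word counts as periodic and the only anchor is the empty word.

### 4.1 Periodic cores

A *run* is a maximal periodic fragment of $\hat T$ that has length at least $\ell$ and contains no $\#$. Each occurrence of a periodic core lies in exactly one run, and the two have the same root.

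Assign each run to the lowest node of the derivation tree that contains the run and its two neighboring letters. The run includes the $2R$ letters on one side of that node's split. Thus a rule has at most two runs. We find them by Lemma 1(3) and LCE queries when the rule is created.

For each root $U$, we keep an instance with modulus $p=|U|$ and region $0\le s<p$, $\ell\le d<\ell'$. Its reference is the two-way infinite repetition of $U$. Instances are located through a search tree on the roots, compared by LCE queries. For a run of a rule $A$, align the run with the reference so that it starts in $[0,p)$. Its endpoints and neighboring letters form a generator, of which we store $m_c(A)$ copies.

Since $U$ is primitive and $\ell\ge2p$, different cells spell different words. Each periodic substring of $T$ with length in $[\ell,\ell')$ is spelled by exactly one cell over all roots. Its occurrences in a run correspond bijectively to the shifts of that run that cover the cell.

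### 4.2 Nonperiodic cores

A *site* is a position $q$ at which an anchor occurrence ends, together with its contexts $X=\hat T[q-\ell'..q)$ and $Y=\hat T[q..q+\ell')$. Assign it to the lowest node of the derivation tree containing $XY$. Then $q$ is within distance $\ell'$ of the split of that node. By Lemma 1(2), each rule has $O(K)$ sites, which we list when the rule is created.

By Lemma 1(1), a nonperiodic core has a unique factorization $W=X'Y'$ in which $X'$ ends with an anchor and contains no other anchor occurrence. Call such a word $X'$ *valid*. The occurrences of $W$ correspond bijectively to the sites at which $X$ ends with $X'$ and $Y$ begins with $Y'$. The valid suffixes of a context $X$ have lengths in an interval, which we compute by listing the anchors in $X$.

We store the sites of all rules, used or not, in a two-level search tree. The primary tree is ordered by the reversal of $X$. Each primary node $u$ has a secondary tree on the sites in its subtree, ordered by $Y$. Every node holds one site, and ties are broken by creation time. Let $X_u$ be the left context held by $u$, and let $Y_v$ be the right context held by a secondary node $v$.

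The sites whose left context ends with $X'$ are consecutive in the primary order. Hence there is a unique highest node $u$ among them, and all of them lie in its subtree. A suffix of $X_u$ selects $u$ in this way exactly when its length exceeds $x_u$, the maximum length of a common suffix of $X_u$ and the left context of a proper ancestor. We put $x_u=-1$ at the root. In the same way, $Y'$ selects a unique node $v$ in the secondary tree of $u$, and prefixes of $Y_v$ select $v$ exactly when their length exceeds a threshold $y_v$.

For every pair $(u,v)$, we keep an instance with reference $X_uY_v$ and modulus $p=2\ell'+1$. Its region consists of the cells $(\ell'-x,\ell'+y)$ such that

$$x>x_u,\qquad y>y_v,\qquad \ell\le x+y<\ell',$$

and the suffix of $X_u$ of length $x$ is valid. This region has the form required in Section 3. A word determines its valid prefix, then $u$, and then $v$. So each nonperiodic substring of $T$ with length in $[\ell,\ell')$ is spelled by exactly one cell over all these instances.

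Consider a site $(X,Y)$ of a rule $A$ in the subtree of $v$. Let $x$ be the length of the longest $\#$-free common suffix of $X$ and $X_u$. Let $y$ be the length of the longest $\#$-free common prefix of $Y$ and $Y_v$. We store $m_c(A)$ copies of the generator $(\ell'-x,\ell'+y,a,b)$, where $a,b$ are the letters of $XY$ adjacent to the match. If the match reaches an end of $XY$, the label there is arbitrary, since no cell of the region reaches that end. Nonzero shifts cover no cell of the region.

### 4.3 Analysis

Consider a cell of either kind of instance, spelling a word $W$. If $W$ contains $\#$ or does not occur in $T$, the cell is not covered. Otherwise the covering extents represent all occurrences of $W$, with the multiplicity of each rule capped at $c$. This capping does not change $\min(c,\mathrm{occ}(P))$ for $P\in\{aW,Wb,aWb\}$. For the empty core, the padding adds extents reading $(\#,\#)$, which have no effect.

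A label is the actual letter adjacent to an occurrence. The symbol $*$ stands for the adjacent reference letter, and it is read only if that letter is not $\#$. A label other than $\#$ differs from the reference letter by maximality of the match. Thus different symbols read on one side of a cell denote different letters. Comparing the definitions in Section 3 with Section 2.1, we obtain three bijections:

- branching cells correspond to maximal repeats;
- 1-minimal triples correspond to MAWs;
- 2-minimal triples correspond to MUSs of length at least two.

Theorem 4 and a balanced tree over the instances now give counting and selection. A shortest unique substring is a shortest MUS, so it is obtained by also keeping minima in this tree. To locate a core, take a covering extent and follow parents in use from its rule up to the root. This takes $\tilde O(1)$ time if each rule lists its parents that are in use.

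An update creates $\tilde O(1)$ runs and sites. We balance both levels of the search tree by partial rebuilding [9]. A site then belongs to $\tilde O(1)$ instances, and a subtree with $j$ sites is rebuilt, together with its instances, in $\tilde O(j)$ time. The thresholds $x_u,y_v$ of existing nodes change only within rebuilt subtrees. So a site costs $\tilde O(1)$ amortized time. Each change of $m_c(A)$ changes $\tilde O(1)$ generators, and by Section 2.2 there are at most $c$ such changes per rule. Initialization and $k$ updates therefore take $\tilde O(z+k)$ time and space.

To bound the space independently of $k$, we rebuild everything after $z$ updates, where $z$ is the LZ77 size at the previous initialization. The current grammar has $\tilde O(z)$ rules and gives a left-to-right copy parsing of that size [20]. Kempa and Kociumaka [14] convert such a parsing into the greedy LZ77 parsing deterministically, in time linear in its size up to polylogarithmic factors. Rebuilding thus takes $\tilde O(z)$ time, which we charge to the preceding updates. The space is always $\tilde O(z^*)$. This proves Theorem 5. ∎

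The same bounds hold for characteristic substrings whose lengths lie in any interval fixed at initialization, since we can intersect each region with the corresponding range of core lengths.

## 5 A lower bound for minimal unique substrings with copying

In the OuMv problem, we receive an $m\times m$ Boolean matrix $M$ and then $m$ pairs $(u,v)$ of Boolean vectors. Each Boolean product $u^{\top}Mv$ must be returned before the next pair arrives. Henzinger et al. [10] showed that their online matrix–vector multiplication (OMv) conjecture rules out $O(m^{3-\varepsilon})$ total time for every $\varepsilon>0$.

**Theorem 6.** Assume the OMv conjecture, and let $\varepsilon>0$. Starting from a string of constant length, no algorithm can process $k$ operations, each an update (possibly a copy) or a query for the number of MUSs, in $O(kN^{1/3-\varepsilon})$ total time.

*Proof.* Take words $C_1,\dots,C_m$ of length $2m$ in which all $2m^2$ letters are distinct. Write $C_j=X_jY_j$ with $|X_j|=|Y_j|=m$. For $1\le i\le m$, let $G_{ij}$ be the substring of $C_j$ of length $m+1$ that starts at its $i$-th letter. The text lists the following words, with pairwise distinct separator letters between them:

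- for each $j$, the consecutive pair $X_j,Y_j$, twice;
- for each $j$, every substring of $C_j$ of length $m$, twice;
- for each $i$, a block $B_i$ listing the words $G_{ij}$ with $M_{ij}=1$. Each block is enclosed by two further separators.

Every listed word is a suffix of some $X_j$ followed by a prefix of $Y_j$. Hence $O(m^2)$ updates build the text, and we can take $N=O(m^3)$.

Given $(u,v)$, for each $j$ with $v_j=0$, delete the separator between $X_j$ and $Y_j$ in both listed pairs. For each $i$ with $u_i=0$, append a copy of $B_i$ enclosed by two unused separators. Query the number of MUSs, and then undo these $O(m)$ updates.

Each separator that occurs once is a MUS, and we know how many there are. Any other separator lies in a duplicated block. A unique substring containing it must leave the block, so it properly contains a separator that occurs once and is not minimal.

Every remaining MUS is therefore a substring of some $C_j$. Its length exceeds $m$, because shorter substrings are repeated. Also $v_j=1$, because otherwise $C_j$ occurs twice. So it is one of the words $G_{ij}$. All proper substrings of $G_{ij}$ are repeated, and $G_{ij}$ occurs exactly once if and only if $u_i=M_{ij}=v_j=1$.

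The answer to the query thus determines $u^\top Mv$. The whole reduction uses $k=O(m^2)$ operations, so the assumed algorithm would solve OuMv in $O(m^{3-3\varepsilon})$ time. ∎

## 6 Conclusion

The maximal repeats, MUSs, and MAWs of a changing string can be counted, sampled, and enumerated in compressed space, with polylogarithmic time per update and per answer. This holds even though one update may replace a linear number of them. Under the OMv conjecture, copying separates the three problems: it is harmless for maximal repeats and MAWs, but makes counting MUSs polynomially hard.

Our update bounds are amortized, and our space exceeds the $O(r)$ words of r-enum by a polylogarithmic factor. Worst-case updates and exponents small enough for implementation remain open.

## Appendix A: Proof of Lemma 1

*Marks.* We define marks of each level in an arbitrary two-way infinite word $S$. Every position is a mark of level $0$. Suppose that the marks of level $h$ are at least $2^h$ apart. Give each such mark $i$ the *color* $S[i-16\cdot2^h..i+16\cdot2^h)$, and call two marks *close* if their distance is less than $2^{h+1}$.

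Discard every mark that is close to another mark of the same color. The color of a discarded mark is $2^{h+1}$-periodic. Under closeness, the remaining marks form properly colored paths.

Deterministic coin tossing [5] selects a maximal independent set of these paths. Each decision depends only on the colors within $t=O(\log^*N)$ edges. Its first round needs the first bit at which two adjacent colors differ, which an LCE query provides; later rounds use short integers. The selected marks form level $h+1$, and they are at least $2^{h+1}$ apart.

Put $K=2t+32$ and $R_h=K2^h$. Whether $i$ is a mark of level $h$ depends only on its *window* $S[i-R_h..i+R_h)$. This follows by induction from

$$(t+1)2^{h+1}+\max(R_h,16\cdot2^h)\le R_{h+1}.$$

*Density.* We claim that for every position $i$, either a mark of level $h$ lies within distance $6\cdot2^h$, or $S[i-2\cdot2^h..i+2\cdot2^h)$ is $2^h$-periodic. This is clear for $h=0$. For the induction step, suppose that no mark of level $h+1$ lies within $12\cdot2^h$ of $i$.

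If a mark of level $h$ lies within $10\cdot2^h$ of $i$, it was discarded, by maximality of the independent set. Its color is then $2^{h+1}$-periodic and contains $S[i-4\cdot2^h..i+4\cdot2^h)$. Otherwise, the induction hypothesis gives a periodic fragment around each position within $4\cdot2^h$ of $i$. Their union is $2^h$-periodic by the overlap rule. The claim follows in both cases.

*Computing marks.* For each level, a rule stores the $O(K)$ marks whose windows lie in its expansion but in neither child. Consider a fragment of length $O(R_h)$. At each depth of the derivation tree, only $O(1)$ nodes of length at least $2R_h$ meet it. So we can list the marks whose windows lie in the fragment in $\tilde O(1)$ time.

For a new rule, we compute the levels in increasing order. At each level, we list the marks of the previous level near the split and apply the selection above. This takes $\tilde O(1)$ time per rule.

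*Proof of (3).* Suppose that a fragment of length at least $2R_h$ has shortest period $p\le2^h$. The case $p=1$ is tested by an LCE query, and the root is then the single letter. Otherwise let $2^g<p\le2^{g+1}$, so that $g<h$.

In the infinite periodic extension of the fragment, no substring of length $4\cdot2^g$ is $2^g$-periodic, by the Fine–Wilf theorem. By density, marks of level $g$ exist, and they repeat with period $p$. The prefix of the fragment of length $4R_g$ contains the windows of at least two marks from each marked residue class modulo $p$. Thus $p$ is a difference of two marks listed in this prefix.

We try all such differences for all $g<h$, verify them by LCE queries, and take the smallest period found that is at most $2^h$. If there is none, the fragment is not $2^h$-periodic. The root is the lexicographically smallest word of length $p$ that starts at a listed mark of the level $g$ determined by $p$. It depends only on the infinite periodic word.

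*Definition of anchors.* Let $\tau=2^h$ and $R=R_h$. A word of length $4R+1$ is an anchor if it is not $\tau$-periodic and at least one of the following holds:

- (a) its position $2R$ is a mark of level $h$;
- (b) its prefix or suffix of length $4R$ is $\tau$-periodic.

*Proof of (1).* A $\tau$-periodic word contains no anchor. Let $W$ have length at least $10R$ and not be $\tau$-periodic. By the overlap rule, some substring of length $4R+1$ is not $\tau$-periodic.

Suppose that $W$ has a $\tau$-periodic substring of length $4R$. Slide a window of length $4R+1$ from that substring toward a nonperiodic one. The first window that is not $\tau$-periodic is an anchor of kind (b).

Otherwise, the middle $4R$ letters of $W$ are not $\tau$-periodic. By density and the overlap rule, a mark of level $h$ lies within distance $6\tau$ of them. This mark is at least $3R-6\tau\ge2R+1$ letters from both ends of $W$, so it gives an anchor of kind (a).

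*Proof of (2).* The $O(K)$ candidates of kind (a) come from the listed marks. For kind (b), cut the fragment into $O(1)$ blocks of length $2R$. Every periodic substring of length $4R$ contains a full block. Test each block by (3), and extend each periodic block maximally within the fragment by LCE queries. Every anchor of kind (b) crosses an end of one of these extensions by exactly one letter. This gives $O(1)$ further candidates. We check all candidates using (3). ∎
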